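# The mixed evacuation problem is solvable in strongly polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamiyama (2026) gave a weakly polynomial algorithm for the mixed evacuation problem. We give a deterministic strongly polynomial algorithm. It allows any number of transportation modes, arbitrary linear side constraints, and a linear objective. The recent strongly polynomial algorithm for linear programming does not apply directly, because the known formulations of the problem have exponential size. We extend strongly polynomial linear programming to a class of cones with exponentially many facets, and prove a structure theorem that places flows over time in this class.

## 1. Introduction

Let $D=(V,A)$ be a digraph with disjoint sets $S$ of sources and $T$ of sinks. No arc enters $S$ or leaves $T$. Put $E=S\cup T$. An *allocation* is a vector $d\in\mathbb R^E$ that is nonnegative on $S$ and nonpositive on $T$.

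Consider flows over the time steps $0,\dots,\Theta$, in which at most $w_a$ units enter arc $a$ per step and take $\tau_a$ steps to traverse it. An allocation $d$ is *$(w,\tau,\Theta)$-feasible* if such a flow delivers exactly $d_s$ units from each source $s$, and at most $-d_t$ units to each sink $t$.

An instance of the *mixed evacuation problem* with $m$ modes consists of capacities $c\in\mathbb Z_+^A$, an allocation $b\in\mathbb Z^E$, a time limit $\Theta\in\mathbb Z_+$, and data $\tau_i\in\mathbb Z_+^A$, $q_i\in\mathbb Z_+$ for each mode $i$. A *feasible assignment* consists of allocations $d_i$ and vectors $w_i\in\mathbb R_+^A$ such that

$$\sum_i d_i=b\ \text{ on } S,\qquad \sum_i d_i\ge b\ \text{ on } T,\qquad \sum_i w_i\le c,$$

and each $d_i$ is $(q_iw_i,\tau_i,\Theta)$-feasible. The original problem asks whether a feasible assignment exists for $m=2$.

**Previous results.**

- For one mode, Hoppe and Tardos [1] gave a strongly polynomial algorithm. See [2] for a faster one.
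- For two modes, Hanawa et al. [3] gave a polynomial algorithm when there are few terminals.
- Kamiyama [4] removed the restriction on the terminals. To our knowledge this is the best previous result. Its bound on the number of arithmetic operations depends on the encoding length of the data.
- OpenAI [5] gave a strongly polynomial algorithm for explicitly given linear programs; see also [6]. Applied to the known formulations, it settles the cases where $\Theta$ or $2^{|E|}$ is polynomial in the size of the graph.

The oracle methods of [7, 8] depend on coefficient sizes or condition numbers, and here the coefficients involve $\tau_i$, $q_i$ and $\Theta$.

**Theorem 1.** *There is a deterministic strongly polynomial algorithm that decides the mixed evacuation problem and finds a feasible assignment if one exists. This remains true when the number of modes is part of the input, arbitrary rational linear constraints on $(d_i,w_i)_i$ are added, and a rational linear objective is to be optimized.*

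Section 3 defines *local cones* and states that linear programming over them is strongly polynomial. Section 4 reduces mixed evacuation to that statement, and Section 5 proves it. Section 6 shows that the original problem contains box-constrained linear feasibility, which explains the use of [5]. Our running time is a polynomial of large degree, and we make no claim of practicality.

## 2. Conventions and tools

Let $N$ be the combinatorial size of the input, with each number counted as one item. An algorithm is *strongly polynomial* if it uses $\mathrm{poly}(N)$ arithmetic operations, comparisons and other steps, on numbers of length polynomial in the input length.

A rational number, vector or matrix is *short* if its encoding length is at most a known polynomial in $N$ alone. A polynomial-time computation on short data takes $\mathrm{poly}(N)$ steps. All dimensions below are at most $\mathrm{poly}(N)$. Logarithms have base 2. The operations $|x|$, $x/u$ and $x^\pm=\max(\pm x,0)$ are coordinatewise.

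A cone is *tractable* if it is defined by short linear inequalities, possibly exponentially many, and has a separation algorithm polynomial in $N$ and the length of the query. We use the following consequences of the ellipsoid method [9, Chapter 6]:

- A tractable cone is generated by short integer vectors.
- Tractability is preserved by products, intersections, duals, and images and preimages under short linear maps.
- In $\mathrm{poly}(N)$ steps one can find a point of a tractable cone satisfying a short explicit linear system, or show that there is none.

We use two results of OpenAI as black boxes.

**Theorem A** ([5]; see also [6]). *One can solve an explicit rational system of linear inequalities, or show it infeasible, in deterministic strongly polynomial time.*

By greedily making inequalities tight, one can therefore also find a vertex of a nonempty pointed polyhedron.

The second result is the *extremal-price search*, which we state in the model of [10, Section 4]. A *slot* is a pair $(i,h)\in\{1,\dots,M\}\times\{\pm1\}$. A *hypothesis* is a set of slots, each with an integer *demand* $a_{ih}\in[-R,R]$. At $p\in\mathbb Q^M$, the *surplus* of a slot is $a_{ih}-hp_i$.

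A query $p$ is answered by a vector of $M$ signs. A hypothesis is *consistent* with the answer if the following holds whenever its largest surplus is nonnegative: for every slot $(i,h)$ attaining that surplus, the $i$-th sign is $h$.

**Theorem B** ([5, Section 6]; see also [10, Section 4] and [11, Theorem 3]). *There is a deterministic algorithm that, given $M$ and $R$, makes adaptive queries and outputs $x\in\mathbb Q^M$ in time polynomial in $M$ and $\log R$. For every hypothesis consistent with all the answers, $hx_i\ge a_{ih}$ holds for all its slots.*

The next lemma is the basic step of Frank and Tardos [7].

**Lemma 1.** *Let $\ell\in\mathbb R^k\setminus\{0\}$, and let $Q$ be a short positive integer. One can find a short $v\in\mathbb Z^k$ and a short positive integer $q$ such that $\lambda=\|\ell\|_\infty/q$ and $\ell'=\ell-\lambda v$ satisfy*

$$\|\ell'\|_1\le\lambda/Q,\qquad \operatorname{supp}\ell'\subsetneq\operatorname{supp}\ell .$$

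*This takes $\mathrm{poly}(N)$ steps and accesses $\ell$ only through signs of short linear forms.*

*Proof.* Put $\varepsilon=1/(2kQ)$ and $q_0=2^{k^2}\varepsilon^{-k}$. By bisection, find a short $\alpha$ within $\varepsilon/q_0$ of $\ell/\|\ell\|_\infty$ in every coordinate, and equal to it wherever that vector is $0$ or $\pm1$. Simultaneous Diophantine approximation [12] gives $1\le q\le q_0$ and $v\in\mathbb Z^k$ with $\|q\alpha-v\|_\infty\le\varepsilon$. Then $\|\ell'\|_\infty\le2\varepsilon\lambda$. In the exact coordinates, $v_i=q\alpha_i$, so $\ell'_i=0$. ∎

## 3. Local cones

**Definition.** A polyhedral cone $K\subseteq\mathbb R^n$ is *local* if we are given a short integer $C_0\ge1$, a short basis of a subspace $U\subseteq\mathbb R^n\times\mathbb R^M$, and a tractable cone $L\subseteq\mathbb R^M\times\mathbb R^M$, such that the following hold for some finite set $\Phi\subseteq\mathbb Z_+^M$ of short vectors. The set $\Phi$ need not be listed.

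- **(L1)** If $(z,\zeta)\in U$ and $\langle\varphi,\zeta\rangle\ge0$ for all $\varphi\in\Phi$, then $z\in K$.
- **(L2)** For every $z\in K$ there are $\zeta,\rho$ with $(z,\zeta)\in U$ and $(\zeta,\rho)\in L$.
- **(L3)** If $(\zeta,\rho)\in L$, then $|\zeta|\le C_0\rho$, and $\langle\varphi,\zeta\rangle\ge\langle\varphi,\rho\rangle$ for all $\varphi\in\Phi$.

Informally, the $M$ numbers $\rho_j$ determine all the slacks $\langle\varphi,\zeta\rangle$ up to the factor $C_0$. The vector $\zeta$ may have negative entries, so the definition does not ask for a compact extended formulation.

The cone $\mathbb R_+$ is local: take $z=\zeta=\rho$ and $\Phi=\{1\}$. Products of local cones are local: take the products of the subspaces and of the cones $L$, and the union of the zero-padded sets $\Phi$.

**Lemma 2.** *If $K$ is local, so is $K^*=\{y:\langle y,z\rangle\ge0\text{ for all }z\in K\}$.*

*Proof.* Use $2M$ lifted coordinates and the same $C_0$. Define

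$$U'=\{(y,(\psi,-\psi)):\ \langle y,z\rangle=\langle\psi,\zeta\rangle\text{ for all }(z,\zeta)\in U\},$$

$$L'=\{((\psi,-\psi),(\psi,\psi)/C_0):\ \psi\ge0,\ \langle\psi,\zeta-\rho\rangle\ge0\text{ for all }(\zeta,\rho)\in L\}.$$

The cone $L'$ is tractable. Let $\Phi'$ consist of the vectors $(\zeta^+,\zeta^-)$, where $(\zeta,\rho)$ ranges over short integer generators of $L$.

The premise of (L1) for $K^*$ says that $\langle\psi,\zeta\rangle\ge0$ on $L$. By (L2) for $K$, this gives $y\in K^*$.

Conversely, let $y\in K^*$. By (L1) for $K$ and Farkas' lemma, some $\psi\in\operatorname{cone}\Phi$ satisfies $\langle y,z\rangle=\langle\psi,\zeta\rangle$ on $U$. By (L3) for $K$, this $\psi$ defines a point of $L'$. This proves (L2).

Finally, (L3) follows from $\langle\psi,\zeta\rangle\ge\langle\psi,\rho\rangle\ge\langle\psi,|\zeta|\rangle/C_0$. ∎

**Theorem 2.** *If $K$ is local, then $\max\{\langle\mathbf c,z\rangle:z\in K,\ \mathbf Az=\mathbf b\}$ can be solved in strongly polynomial time for arbitrary rational $\mathbf A,\mathbf b,\mathbf c$.*

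Inequalities and free variables are also allowed, by taking products with copies of $\mathbb R_+$.

## 4. Flows over time

Let $\tau\in\mathbb Z_+^A$, $H\in\mathbb Z_+$ and $w\in\mathbb R_+^A$. For $X\subseteq E$, let $o(X)$ be the maximum of $H\cdot\mathrm{value}(\xi)-\langle\tau,\xi\rangle$ over static flows $0\le\xi\le w$ from $S\cap X$ to $T\setminus X$.

The function $o$ is submodular [1], and $o(\emptyset)=o(E)=0$. For $H=\Theta+1$, an allocation $d$ is $(w,\tau,\Theta)$-feasible if and only if $d(X)\le o(X)$ for all $X$. This combines results of Klinz and of Ford and Fulkerson; see [1, Theorem 5.1] and [4, Lemmas 1 and 2]. Define

$$K(\tau,H)=\{(w,d):\ w\ge0,\ d(E)=0,\ d(X)\le o(X)\text{ for all }X\subseteq E\}.$$

An allocation $d$ is therefore $(w,\tau,\Theta)$-feasible if and only if there is $d'$ with

$$(w,d')\in K(\tau,\Theta+1),\qquad d'=d\text{ on }S,\qquad d'\ge d\text{ on }T.\tag{1}$$

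For necessity, take $d'$ to be the net outflows of the flow.

### 4.1 Reduction to short transit times

**Lemma 3.** *Let $H\ge1$. In strongly polynomial time one can find at most $|A|+1$ short nonnegative integer vectors $(\tau^h,H^h)$ and rationals $\mu_h>0$ such that*

$$(w,d)\in K(\tau,H)\iff d=\sum_h\mu_hd^h\ \text{ for some } d^h \text{ with } (w,d^h)\in K(\tau^h,H^h).$$

*Proof.* We first write any $\ell\in\mathbb Q^k$ as $\sum_h\mu_hv_h$, with at most $|\operatorname{supp}\ell|$ short integer vectors $v_h$ and $\mu_h>0$, so that

$$\langle\varepsilon,\ell\rangle\ge0\ \Longrightarrow\ \langle\varepsilon,v_h\rangle\ge0\qquad(\varepsilon\in\{0,\pm1\}^k).\tag{2}$$

For $\ell=0$, use the empty sum. Otherwise apply Lemma 1 with $Q=2$, and recursively write $\ell'=\sum_{h\ge1}\mu_hv'_h$. Applying (2) to signed unit vectors gives $\sum_h\mu_h\|v'_h\|_1=\|\ell'\|_1$. Put

$$v_0=v,\qquad \mu_0=\lambda-\|\ell'\|_1>0,\qquad v_h=v'_h+\|v'_h\|_1v\quad(h\ge1).$$

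Then $\ell=\sum_h\mu_hv_h$. Suppose $\langle\varepsilon,\ell\rangle\ge0$. The integer $\langle\varepsilon,v\rangle$ is then at least $-1/2$, hence nonnegative. If it is positive, (2) is immediate. If it is zero, (2) follows by induction. Each level of the recursion adds $\mathrm{poly}(N)$ bits.

Apply this to $\ell=(\tau,H)$. The resulting vectors $v_h=(\tau^h,H^h)$ are nonnegative by (2). View $o(X)$ as a maximum-profit circulation problem with one extra vertex. The profit of a simple residual cycle is a $\{0,\pm1\}$-combination of the entries of $\ell$. By (2), an optimal flow for $\ell$ is optimal for every $v_h$.

Hence $o=\sum_h\mu_ho^h$ for every $w\ge0$, where $o^h$ is the function for $(\tau^h,H^h)$. The base polytope of a sum of submodular functions is the sum of their base polytopes [13]. This proves the lemma. ∎

### 4.2 Optimal static flows can be chosen affinely

Fix $\tau$ and $H$. A *cut* is a pair $(X,\pi)$ with $X\subseteq E$ and $\pi\in\{0,\dots,H\}^V$, such that $\pi=0$ on $S\cap X$ and $\pi=H$ on $T\setminus X$. For $a=(v,v')$, put $y_a=\pi_{v'}-\pi_v-\tau_a$.

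Minimum-cost flow duality, with potentials truncated to $[0,H]$, gives $o(X)=\min_\pi\sum_aw_ay_a^+$. For $z=(w,d)$, define the *slack*

$$\sigma_z(X,\pi)=\sum_aw_ay_a^+-d(X).$$

Thus $K(\tau,H)$ is defined by $w\ge0$, $d(E)=0$ and $\sigma_z\ge0$. A cut is *tight* if its slack is zero. Write $\chi$ for the incidence vector of $X$, and $\partial\xi(v)$ for the net outflow of $\xi\in\mathbb R^A$ at $v$.

**Lemma 4.** *Let $z=(w,d)\in K(\tau,H)$. There is a map $X\mapsto\xi^X\in\mathbb R^A$, affine in $\chi$, with $\partial\xi^X=0$ outside $E$, such that for every tight cut $(X,\pi)$ the vector $\xi=\xi^X$ satisfies*

$$\begin{aligned}
&0\le\xi_a\le w_a, && (w_a-\xi_a)y_a^+=\xi_ay_a^-=0 && (a\in A),\\
&\partial\xi(s)\ge0, && \partial\xi(s)\,\pi_s=0 && (s\in S),\\
&\partial\xi(t)\le0, && \partial\xi(t)\,(H-\pi_t)=0 && (t\in T).
\end{aligned}$$

*Proof.* Consider the time-expanded graph with nodes $(v,\theta)$, $\theta\in\mathbb Z$. The copy $(a,\theta)$ of $a=(v,v')$ goes from $(v,\theta)$ to $(v',\theta+\tau_a)$. For a flow $f$ in this graph, let $\beta_v(\theta)$ be its net outflow at $(v,\theta)$. Call $f$ a *schedule* if:

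- $0\le f_a(\theta)\le w_a$, and $f_a(\theta)=0$ unless $0\le\theta\le H-1-\tau_a$;
- $\beta_v\equiv0$ for $v\notin E$, and $\sum_\theta\beta_e(\theta)=d_e$ for $e\in E$.

Automatically, $\beta_s\ge0$ at sources and $\beta_t\le0$ at sinks.

*Step 1: a schedule exists.* Restrict to the times $0,\dots,H-1$ and merge the copies of each terminal. Given a node set $Z$, let $X$ be its set of terminals and let $\pi_v$ be the number of copies of $v$ outside $Z$. Then $(X,\pi)$ is a cut. At least $(H-\pi_v-\tau_a)-(H-\pi_{v'})=y_a$ copies of $a=(v,v')$ leave $Z$. So the capacity leaving $Z$ is at least $d(X)$, and Gale's theorem [13] gives a schedule.

*Step 2: complementary slackness.* For a cut $(X,\pi)$, put $Z=\{(v,\theta):\theta\ge\pi_v\}$. Exactly $y_a^+$ copies of $a$ leave $Z$. The net outflow of a schedule from $Z$ satisfies

$$d(X)\le\sum_{e\in E}\sum_{\theta\ge\pi_e}\beta_e(\theta)\le\sum_aw_ay_a^+ .$$

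If the cut is tight, both inequalities are equalities. Therefore:

- (i) Copies leaving $Z$ are saturated, and copies entering $Z$ carry no flow.
- (ii) $\beta_s(\theta)=0$ for $s\in S\setminus X$ and $\theta\ge\pi_s$. Also $\beta_t(\theta)=0$ for $t\in T\cap X$ and $\theta<\pi_t$.

*Step 3: decomposing the time derivative.* Put $\dot f_a(\theta)=f_a(\theta)-f_a(\theta-1)$. Choose a schedule minimizing $\sum_{a,\theta}2^{-\theta}|\dot f_a(\theta)|$. Orient a copy forward if $\dot f>0$ on it and backward if $\dot f<0$. Then $|\dot f|$ is a flow on the times $0,\dots,H$, with net outflow $\beta_v(\theta)-\beta_v(\theta-1)$ at $(v,\theta)$.

Every directed cycle of this flow visits time $H$. Otherwise, subtract from $f$ a small multiple of the cycle's signed incidence vector. Each affected $f_a(\theta)$ moves towards $f_a(\theta-1)$, so the result is a schedule. In $\dot f$, the subtracted amount moves one step later, which decreases the objective.

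Decompose $|\dot f|$ into weighted *pieces*: cycles, and paths from nodes of positive net outflow to nodes of negative net outflow. A path ends at a terminal copy $(e,\theta)$ with $\beta_e(\theta)<\beta_e(\theta-1)$. Call the path *counted* if $e\notin X$. Cycles are never counted.

Let $\xi^X$ be the sum of the signed projections onto $A$ of the counted pieces. It is affine in $\chi$ and conserves flow outside $E$.

*Step 4: which pieces are counted.* Fix a tight cut. Call $(v,\theta)$ *early* if $\theta<\pi_v$, and *late* if $\theta>\pi_v$. We claim that a piece containing an early node is counted, and a piece containing a late node is not.

Both properties propagate along a piece. On a forward copy, $f_a(\theta)>0$ and $f_a(\theta-1)<w_a$. By (i), the first inequality makes the head early if the tail is early, and the second makes the head late if the tail is late. On a backward copy, $f_a(\theta)<w_a$ and $f_a(\theta-1)>0$ give the same implications from head to tail.

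A node at time $H$ is not early, so cycles contain no early nodes. For paths, it suffices to check the last node.

- At a source copy $(s,\theta)$ we have $\beta_s(\theta-1)>0$. If the node is early, then $\pi_s>0$, so $s\notin X$. If it is late, then $s\in X$ by (ii).
- At a sink copy $(t,\theta)$ we have $\beta_t(\theta)<0$. If the node is early, then $t\notin X$ by (ii). If it is late, then $\pi_t<H$, so $t\in X$.

This proves the claim.

*Step 5: verification.* For $a=(v,v')$, let $\theta_1\le\theta_2$ be the numbers $\pi_v$ and $\pi_{v'}-\tau_a$ in order. Pieces through $(a,\theta)$ are counted if $\theta<\theta_2$, and are not counted if $\theta>\theta_1$. So $\xi_a$ lies between $f_a(\theta_1-1)$ and $f_a(\theta_1)$, and equals $f_a(\theta_1)$ when $y_a\ne0$. By (i), this value is $w_a$ if $y_a>0$ and zero if $y_a<0$.

Likewise, $\partial\xi(e)$ lies between $\beta_e(\pi_e-1)$ and $\beta_e(\pi_e)$ for each terminal $e$. This gives the required signs.

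For a source $s\notin X$, (ii) gives $\beta_s(\pi_s)=0$. So no path starts at $(s,\pi_s)$, and all paths ending there are counted. Hence $\partial\xi(s)=\beta_s(\pi_s)=0$.

For a sink $t\in X$, (ii) gives $\beta_t(\pi_t-1)=0$. So no path starts at $(t,\pi_t)$, and no path ending there is counted. Hence $\partial\xi(t)=\beta_t(\pi_t-1)=0$.

The remaining terminals have $\pi_s=0$ or $\pi_t=H$. ∎

### 4.3 Locality

**Proposition 5.** *If $\tau$ and $H$ are short, then $K=K(\tau,H)$ is local.*

*Proof.* Add two dummy terminals with $\chi_\top=1$ and $\chi_\bot=0$. Let $\mathcal G$ be the list of functions $1$, $y_a^+$, $y_a^-$, $\pi_s$, $H-\pi_t$, for $a\in A$, $s\in S$, $t\in T$. A *feature* is a function on cuts of the form

$$\chi_e(1-\chi_{e'})\,g(\pi)\qquad(e\ne e',\ g\in\mathcal G).$$

There are polynomially many features, and their values are short nonnegative integers.

*The subspace.* If $\partial\xi=0$ outside $E$, then $\sum_a\xi_ay_a=-\sum_{e\in E}\partial\xi(e)\pi_e-\langle\tau,\xi\rangle$. Hence

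$$\begin{aligned}
\sigma_z={}&\sum_a\big[(w_a-\xi_a)y_a^++\xi_ay_a^-\big]-\sum_s\partial\xi(s)\pi_s+\sum_t\partial\xi(t)(H-\pi_t)\\
&-\Big[H\sum_t\partial\xi(t)+\langle\tau,\xi\rangle+d(X)\Big].
\end{aligned}\tag{3}$$

When $\xi$ is affine in $\chi$, this reads $\sigma_z=\sum_{g\in\mathcal G}h_g(\chi)g(\pi)$ with each $h_g$ affine.

Consider the following linear equations in $z$, in the coefficients of the affine map $\xi$, and in new variables $\zeta$:

- $d(E)=0$, and $\partial\xi=0$ outside $E$;
- $\zeta_a=w_a$ for each arc $a$;
- $h_g(\chi)=\sum_{e\ne e'}\zeta_{ee'g}\,\chi_e(1-\chi_{e'})$ for each $g$, as an identity of polynomials in $(\chi_e)_{e\in E}$.

This is a short system. Obtain $U$ by projecting out $\xi$ and the variables of the features that are identically zero.

Let $\Phi$ consist of the vectors of feature values of all cuts, padded with zeros on the arc coordinates, and the unit vectors of the arc coordinates. By (3), for $(z,\zeta)\in U$ the products $\langle\varphi,\zeta\rangle$ are exactly the slacks $\sigma_z(X,\pi)$ and the capacities $w_a$. This proves (L1).

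For a feature $j$, let $r_j(z)$ be the minimum of $\sigma_z$ over the cuts where that feature is positive. For an arc, let $r_a(z)=w_a$. Each $r_j$ is positively homogeneous and superadditive.

*Claim: every $z\in K$ has a lift $(z,\zeta)\in U$ with $\zeta_j=0$ whenever $r_j(z)=0$.*

Let $\mathcal R=\{X:d(X)=o(X)\}$ be the family of sets occurring in tight cuts. It contains $\emptyset$ and $E$, and submodularity makes it closed under union and intersection. Its convex hull is therefore defined by those inequalities $\chi_e\ge\chi_{e'}$ that hold throughout $\mathcal R$, dummies included.

Take $\xi$ from Lemma 4. For $g\ne1$, the function $h_g$ is nonnegative throughout $\mathcal R$ or nonpositive throughout $\mathcal R$, and $h_gg$ vanishes on tight cuts. By (3), $h_1$ vanishes on $\mathcal R$, so the same holds for $g=1$. By Farkas' lemma,

$$\pm h_g=\sum\alpha_{ee'}(\chi_e-\chi_{e'}),$$

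where $\alpha_{ee'}>0$ and every pair in the sum satisfies $\chi_e\ge\chi_{e'}$ on $\mathcal R$. On a tight cut, the terms $\alpha_{ee'}(\chi_e-\chi_{e'})g$ are nonnegative and sum to zero, so each vanishes. Now substitute

$$\chi_e-\chi_{e'}=\chi_e(1-\chi_{e'})-\chi_{e'}(1-\chi_e).$$

The last product vanishes on $\mathcal R$. Hence both resulting features vanish on all tight cuts, and we obtain a lift using only such features. This proves the claim.

*The cone $L$.* The cone $K$ is defined by short inequalities, so it has short integer generators. For such a generator $z$, the linear system in the claim has a short solution, and $r(z)$ is a nonnegative integer vector. Thus $|\zeta|\le C_1r(z)$ for a uniform short integer $C_1$. By superadditivity, every $z\in K$ has a lift with this bound.

Let $C_2$ be a short positive integer bounding all $\|\varphi\|_1$. Put $C_0=C_1C_2$ and

$$L=\{(\zeta,\rho):\ \text{for some }z\in K,\ (z,\zeta)\in U,\ |\zeta|\le C_0\rho,\ C_2\rho\le r(z)\}.$$

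Taking $\rho=r(z)/C_2$ proves (L2). For (L3), note that $\varphi_j>0$ implies $C_2\rho_j\le r_j(z)\le\langle\varphi,\zeta\rangle$. Multiply by $\varphi_j/C_2$ and sum over $j$.

*Tractability.* It suffices to minimize $\sigma_z$, for $w\ge0$, over the cuts where a given feature is positive. The constant feature gives all cuts. The conditions are $\chi_e=1$, $\chi_{e'}=0$ and $g(\pi)\ge1$. The last is vacuous, a bound, or a difference constraint, and involves at most two vertices.

Enumerate whether those vertices belong to $X$. In each case, the existence of an admissible $\pi$ does not depend on the rest of $X$. This also detects features that are identically zero.

For fixed $X$, minimizing over $\pi$ is a totally unimodular linear program. The admissible cuts are closed under the operations

$$(X\cup X',\min(\pi,\pi')),\qquad(X\cap X',\max(\pi,\pi')),$$

and $\sigma_z$ is submodular with respect to them. The minimum over $\pi$ is therefore a submodular function of the rest of $X$, and can be minimized in polynomial time [9]. ∎

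**Proof of Theorem 1, given Theorem 2.** For every mode, express feasibility by (1) with $w=q_iw_i$, and apply Lemma 3. The problem becomes a linear program over a product of polynomially many cones $K(\tau^h,H^h)$ with short data. The numbers $\mu_h,q_i,b,c$ and the side constraints occur only in polynomially many explicit linear constraints. Apply Proposition 5 and Theorem 2. ∎

## 5. Proof of Theorem 2

It suffices to solve feasibility problems. If the primal problem is feasible, then either it is unbounded, or an optimum is found by solving

$$z\in K,\qquad \mathbf Az=\mathbf b,\qquad \mathbf A^{\mathsf T}\lambda-\mathbf c\in K^*,\qquad\langle\mathbf c,z\rangle=\langle\mathbf b,\lambda\rangle .$$

By Lemma 2, this is a feasibility problem over a local cone.

After homogenizing, the first factor of $K$ is $\mathbb R_+$, and we seek $z\in K\cap W$ with $z_1>0$, where $W$ is the kernel of a given rational matrix. We have $z_1=\zeta_1$ on $U$ and $\zeta_1=\rho_1$ on $L$, and the unit vector $\mathbf e_1$ lies in $\Phi$. Put

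$$W'=\{\zeta:(z,\zeta)\in U\text{ for some }z\in W\},\qquad\delta=\frac1{8M}.$$

Call $\rho$ a *profile* if $(\zeta,\rho)\in L$ for some $\zeta\in W'$.

Let $\mathbf a\in\mathbb Q^J$ list the entries of the matrix defining $W$. A number has *complexity at most $\Delta$* if it equals $F(\mathbf a)/G(\mathbf a)$ for integer polynomials $F,G$ of degree at most $\Delta$ and coefficient $\ell_1$-norm at most $2^\Delta$. Call it *simple* if its complexity is at most $\mathrm{poly}(N)$.

Short numbers are simple. Quotients, polynomially long sums and products, and determinants of polynomial order preserve simplicity, as one sees by clearing denominators. We nest these constructions only a bounded number of times. Simple numbers have encoding length polynomial in the input length.

### 5.1 One inequality from one scaling

The next lemma plays the role of the basic procedure in Chubanov's rescaling method [14].

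**Lemma 6.** *Let $j$ be an index and $u\in\mathbb R_{>0}^M$. Suppose we can compare the ratios $u_i/u_k$ with rational numbers. In strongly polynomial time, counting each such comparison as one step, we can find $\gamma\in\mathbb Q_+^M$ and establish one of the following.*

- **(P)** *We have $\gamma_i\le u_j/u_i$ for all $i$, and every profile satisfies $\rho_j\le\delta\langle\gamma,\rho\rangle$.*
- **(D)** *We have $\gamma_i\le u_i/u_j$ for all $i$, and we obtain $\zeta\in W'$ with $\langle\varphi,\zeta\rangle\ge\varphi_j-\delta\langle\gamma,\varphi\rangle$ for all $\varphi\in\Phi$.*

*The entries of $\gamma$ are simple, with a complexity bound independent of $u$.*

*Proof.* Choose a short integer $C\ge\max(8M,2^M,C_0)$ that bounds the entries of the vectors in $\Phi$ and of a set of integer generators of $L$. Put $\eta=C^{-9}$.

*Short approximate data.* Within this proof, renumber so that $u_1\le\dots\le u_M$. Round each $u_i/u_{i+1}$ up to a multiple of $\eta/M$. Taking products gives a short vector $\tilde u>0$ with $|\tilde u_k/\tilde u_i-u_k/u_i|\le\eta$ for $k\le i$.

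Next find an index set $B$ and simple numbers $t_{ik}$ such that

$$W'=\Big\{\zeta:\zeta_i=\sum_{k\in B}t_{ik}\zeta_k\text{ for }i\notin B\Big\},\qquad |t_{ik}|\,u_k/u_i\le2^M.$$

To do so, perform column elimination on a basis of $W'$. In each column, pivot on an entry maximizing its absolute value divided by the $u_i$ of its row. After scaling rows and normalizing columns, all entries lie in $[-1,1]$ and the pivot rows form a unit triangular matrix. Inverting that matrix gives the bound. The $t_{ik}$ are simple by Cramer's rule.

By bisection, round $t_{ik}u_k/u_i$ towards zero to a multiple $\tilde t_{ik}$ of $\eta$.

*The cell of $u$.* Let $\mathcal U$ be the set of $u'>0$ with $u'_1\le\dots\le u'_M$ and

$$\Big|\frac{u'_k}{u'_i}-\frac{\tilde u_k}{\tilde u_i}\Big|\le\eta\quad(k\le i),\qquad \Big|t_{ik}\frac{u'_k}{u'_i}-\tilde t_{ik}\Big|\le\eta\quad(i\notin B,\ k\in B).$$

It contains $u$, and its conditions can be written as $u'_i\ge c_{ik}u'_k$ with simple $c_{ik}\ge0$. The product of the $c$'s around any cycle is at most 1.

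Compute by the Floyd–Warshall algorithm the largest product $g_{ik}$ along a path from $i$ to $k$, with $g_{ii}=1$. These numbers are simple, and $g_{ik}\le u_i/u_k$. We have $g_{ij}\ge c_{ik}g_{kj}$ and $g_{jk}\ge g_{ji}c_{ik}$. So for every $\varepsilon>0$, both of the vectors

$$\big(g_{ij}+\varepsilon u_i\big)_i\qquad\text{and}\qquad\Big(\frac1{g_{ji}+\varepsilon/u_i}\Big)_i\tag{4}$$

belong to $\mathcal U$.

*A short feasibility problem.* In $\mathrm{poly}(N)$ steps, decide whether some $(\tilde\zeta,\tilde\rho)\in L$, with $x=\tilde\zeta/\tilde u$, satisfies

$$\tilde\rho\le2\tilde u,\qquad\tilde\rho_j\ge\frac\delta2\tilde u_j,\qquad\Big|x_i-\sum_{k\in B}\tilde t_{ik}x_k\Big|\le C^4\eta\quad(i\notin B).\tag{5}$$

*Case 1: (5) is infeasible.* Let $u'\in\mathcal U$, and let $(\zeta,\rho)\in L$ with $\zeta\in W'$ and $\max_i\rho_i/u'_i=1$. By Carathéodory's theorem, write

$$(\zeta,\rho)=\sum_h\lambda_h(\zeta^h,\rho^h),\qquad\lambda_h\ge0,$$

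using at most $2M$ of the nonzero integer generators. By (L3), $\rho^h\ge0$ and $\operatorname{supp}\zeta^h\subseteq\operatorname{supp}\rho^h$.

For each $h$, let $i$ be the first index in $\operatorname{supp}\rho^h$. Then $\lambda_h\le\rho_i\le u'_i$. Put $\tilde\lambda_h=\lambda_h\tilde u_i/u'_i$. For $k\in\operatorname{supp}\rho^h$,

$$\Big|\frac{\tilde\lambda_h}{\tilde u_k}-\frac{\lambda_h}{u'_k}\Big|=\frac{\lambda_h}{u'_i}\Big|\frac{\tilde u_i}{\tilde u_k}-\frac{u'_i}{u'_k}\Big|\le\eta .$$

Put $(\tilde\zeta,\tilde\rho)=\sum_h\tilde\lambda_h(\zeta^h,\rho^h)\in L$. Then $\tilde\zeta/\tilde u$ and $\tilde\rho/\tilde u$ differ from $\zeta/u'$ and $\rho/u'$ by at most $2MC\eta\le C^2\eta\le\delta/2$ in each coordinate. So the first condition of (5) holds.

Since $\zeta\in W'$ and $|\zeta|\le Cu'$, the residuals in the third condition are at most $(C^2+MC+MC^3)\eta\le C^4\eta$. The second condition must therefore fail, which gives $\rho_j/u'_j<\delta$.

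By homogeneity, every profile satisfies $\rho_j/u'_j\le\delta\sum_i\rho_i/u'_i$ for all $u'\in\mathcal U$. Use the second vector in (4) and let $\varepsilon\to0$. This gives (P) with $\gamma_i=g_{ji}$.

*Case 2: (5) has a solution.* For any $u'\in\mathbb R^M$, define $\zeta'\in W'$ by $\zeta'_k=u'_kx_k$ for $k\in B$. It depends linearly on $u'$.

Let $u'\in\mathcal U$. Since $|x_k|\le2C$, we have $|\zeta'_k/u'_k-x_k|\le2C^4\eta$ for every $k$. Consequently,

$$|\zeta'_k/u'_i-\tilde\zeta_k/\tilde u_i|\le4C^4\eta\qquad(k\le i).$$

Let $\varphi\in\Phi$ be nonzero, and let $i$ be the last index in its support. By (L3) and (5), $\langle\varphi,\tilde\zeta\rangle\ge\frac\delta2\varphi_j\tilde u_j$. Either $\varphi_j=0$ or $j\le i$, so

$$\frac{\langle\varphi,\zeta'\rangle}{u'_i}\ge\frac\delta2\varphi_j\frac{\tilde u_j}{\tilde u_i}-4MC^5\eta\ge\frac\delta2\varphi_j\frac{u'_j}{u'_i}-C^6\eta .$$

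Now $u'_i\le\langle\varphi,u'\rangle$ and $C^6\eta\le\delta^2/2$. Hence

$$\Big\langle\varphi,\frac2\delta\zeta'\Big\rangle\ge\varphi_ju'_j-\delta\langle\varphi,u'\rangle .$$

This also holds for $\varphi=0$. By (4) and continuity, it holds at $u'=\gamma:=(g_{ij})_i$. This gives (D), with $\zeta=2\zeta'/\delta$ evaluated at $u'=\gamma$. ∎

### 5.2 Short prices for large numbers

Let $\Lambda=(x_1,\dots,x_k)$ be a list of positive rationals, and put $\ell=(\log x_i)_i$. Define

$$\Gamma(\Lambda)=\{x>0:\ |\log x-\langle\varepsilon,\ell\rangle|\le1\text{ for some }\varepsilon\in\{0,\pm1\}^k\}.$$

**Lemma 7.** *There are a positive integer $R$, a map $\nu:\Gamma(\Lambda)\to\mathbb Z\cap[-R,R]$ with $\nu(1)=0$, and for every $p\in\mathbb Q^M$ a vector $u\in\mathbb R_{>0}^M$, such that*

$$\nu(x)-\nu(x')\ge p_i-p_j\quad\Longrightarrow\quad\frac x{x'}\ge\frac{u_i}{4u_j}.\tag{6}$$

*If $k\le\mathrm{poly}(N)$, then $R$ is short and computable in strongly polynomial time. For short $p$, each ratio $u_i/u_j$ can then be compared with any rational in strongly polynomial time.*

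*Proof.* To *$G$-compress* a vector $P$, sort its coordinates, shrink every consecutive gap larger than $G$ to $G$, and translate the minimum to zero. This preserves every inequality $\alpha\ge P_i-P_j$ with $|\alpha|\le G$. Indeed, a nonnegative difference does not increase, and a negative difference is either unchanged or remains at most $-G$.

Once $R$ is fixed, we replace $p$ by the $2R$-compression of $\lfloor p\rfloor$. This preserves the premise of (6). So assume $p\in\{0,\dots,2MR\}^M$. We give two constructions, and then choose between them.

*Construction I.* For an integer $\beta\ge\|\ell\|_\infty$, take $R=k\beta+1$, $\nu(x)=\lfloor\log x\rfloor$ and $u_i=2^{p_i}$. Then (6) holds.

*Construction II.* By induction on $|\operatorname{supp}\ell|$, we construct $\bar\ell\in\mathbb Z^k$, and for every $p\in\mathbb Z^M$ a vector $P\in[0,2(M-1)\|\ell\|_1]^M$, such that

$$\langle c,\bar\ell\rangle\ge p_i-p_j\ \Longrightarrow\ \langle c,\ell\rangle\ge P_i-P_j\qquad(c\in\{-2,\dots,2\}^k).\tag{7}$$

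For $\ell=0$, take $\bar\ell=0$ and $P=0$. Otherwise write $\ell=\lambda v+\ell'$ by Lemma 1 with $Q=2M$. Obtain $\bar\ell'$ recursively, and put

$$B=2M\|\bar\ell'\|_1+1,\qquad\bar\ell=Bv+\bar\ell'.$$

The residues of the $p_i$ modulo $B$ leave a cyclic gap of length at least $B/M$. So after a common translation, $p_i=Bn_i+p'_i$ with integers $n_i$ and $0\le p'_i\le B-B/M$. Obtain $P'$ recursively from $p'$, and put $P=\lambda n+P'$.

Assume the premise of (7), and let $\kappa=\langle c,v\rangle-n_i+n_j$. Then

$$B\kappa\ge p'_i-p'_j-\langle c,\bar\ell'\rangle>-B,$$

so $\kappa\ge0$. If $\kappa=0$, the conclusion follows by induction. If $\kappa\ge1$, it follows from $\lambda\ge2M\|\ell'\|_1$. Finally, $2\|\ell\|_1$-compress $P$. This completes the induction.

For each $x\in\Gamma(\Lambda)$, fix a witnessing vector $\varepsilon(x)$, with $\varepsilon(1)=0$. Take

$$\nu(x)=\langle\varepsilon(x),\bar\ell\rangle,\qquad R=\|\bar\ell\|_1+1,\qquad u_i=2^{P_i}.$$

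Then (7) implies (6).

*Choosing the construction.* The map $\nu$ is never computed. In Construction II, $\bar\ell$ is short, and every real quantity other than $u$ is stored as a short linear form in $\ell$. Every test, including a comparison of $u_i/u_j$ with a rational $x>0$, asks for the sign of

$$\sum_ic_i\log x_i-c_0\log x,$$

where the $c_i$ are integers with $|c_i|\le2^t$ for a known $t=\mathrm{poly}(N)$.

Square the number 2 repeatedly, at most $t$ times, stopping as soon as the result is at least every $x_i^{\pm1}$. This decides whether $\|\ell\|_\infty\le2^t$. Note that $\|\ell\|_\infty$ is at most the encoding length of $\Lambda$.

If $\|\ell\|_\infty\le2^t$, we have found a short integer $\beta$ with $\|\ell\|_\infty\le\beta\le\max(1,2\|\ell\|_\infty)$. Use Construction I. The numbers $2^{p_i}$ have polynomial length and take $\mathrm{poly}(N)$ multiplications.

Otherwise use Construction II, and decide each test by comparing $\prod_ix_i^{c_i}$ with $x^{c_0}$. This takes $O(kt)$ operations by repeated squaring. The numbers have polynomial length, because $2^t$ is now smaller than the encoding length of $\Lambda$. ∎

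### 5.3 Few independent magnitudes

The next lemma uses the pigeonhole argument of Siegel's lemma.

**Lemma 8.** *Let $x_1,\dots,x_k>0$ have complexity at most $\Delta$, and suppose $x_i\notin\Gamma(x_1,\dots,x_{i-1})$ for every $i$. Then $k\le\mathrm{poly}(J,\Delta)$.*

*Proof.* Any two of the $2^k$ subset products differ by a factor greater than 2. Otherwise the largest index in the symmetric difference of the two subsets would violate the hypothesis. Hence all $2^{2^k}$ sums of subfamilies of these products are distinct.

Write $x_i=F_i(\mathbf a)/G_i(\mathbf a)$. It follows that the $2^{2^k}$ sums of subfamilies of the polynomials $\prod_{i\in I}F_i\prod_{i\notin I}G_i$ are distinct. Each sum has degree at most $k\Delta$ and integer coefficients of absolute value at most $2^{k(\Delta+1)}$. Counting such polynomials in $J$ variables gives

$$2^k\le\big(k(\Delta+1)+2\big)(k\Delta+1)^J,$$

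which implies the bound. ∎

### 5.4 The algorithm

Maintain two explicit cones $\mathcal P$ and $\mathcal D$, both initially $\mathbb R_+^M$, and an initially empty list $\Lambda$. Repeat the following round, using Theorem A for all explicit linear systems.

1. If $\{\rho\in\mathcal P:\rho_1=1\}$ is empty, report infeasibility and stop.
2. If $\{y\in\mathcal D:y_1=1\}$ is empty, construct a solution as described below and stop.
3. Choose a vertex of each of these two polyhedra, and append their positive coordinates to $\Lambda$.
4. Obtain $R$ from Lemma 7, and run the search of Theorem B with range $R+1$. To answer a query $p$, take the corresponding $u$ and apply Lemma 6 to every $j$.
   - In case (P), answer $-1$ in coordinate $j$, and add $\rho_j\le\delta\langle\gamma,\rho\rangle$ to $\mathcal P$.
   - In case (D), answer $+1$, add $y_j\le\delta\langle\gamma,y\rangle$ to $\mathcal D$, and store $\zeta$.

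**Correctness.** Every profile stays in $\mathcal P$. By (L2), a solution with $z_1=1$ gives a profile with $\rho_1=1$. So Step 1 is correct.

In Step 2, write the added inequalities of $\mathcal D$ as $\langle g^h,y\rangle\le0$. The stored vectors $\zeta^h\in W'$ satisfy $\langle\varphi,\zeta^h\rangle\ge\langle\varphi,g^h\rangle$ for all $\varphi\in\Phi$. By Farkas' lemma, we can find $\lambda_h\ge0$ with $\sum_h\lambda_hg^h\ge\mathbf e_1$. Then $\zeta=\sum_h\lambda_h\zeta^h\in W'$ satisfies

$$\langle\varphi,\zeta\rangle\ge\varphi_1\ge0\qquad(\varphi\in\Phi).$$

Find $z\in W$ with $(z,\zeta)\in U$. By (L1), $z\in K$. Taking $\varphi=\mathbf e_1$ gives $z_1=\zeta_1\ge1$.

**Progress.** We claim that after Step 4 there is no pair $\rho\in\mathcal P$, $y\in\mathcal D$ with $\rho_1=y_1=1$ whose positive coordinates all lie in $\Gamma(\Lambda)$.

Suppose there were such a pair. Form two hypotheses:

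- the slots $(i,+1)$ for $\rho_i>0$, with demands $\nu(\rho_i)+1$;
- the slots $(i,-1)$ for $y_i>0$, with demands $\nu(y_i)+1$.

Consider any query of this round. If $j$ has largest surplus in the first hypothesis, then (6) gives $\rho_iu_j/u_i\le4\rho_j$ for all $i$. Outcome (P) at $j$ would imply

$$\rho_j\le\delta\langle\gamma,\rho\rangle\le4M\delta\rho_j=\rho_j/2,$$

which is impossible. So the answer at $j$ was $+1$.

If $j$ has largest surplus in the second hypothesis, then (6) gives $y_iu_i/u_j\le4y_j$ for all $i$. Outcome (D) would likewise imply $y_j\le y_j/2$. So the answer at $j$ was $-1$.

Both hypotheses are therefore consistent with the whole search. By Theorem B, its output satisfies both $x_1\ge1$ and $-x_1\ge1$. This contradiction proves the claim.

**Running time.** By Lemma 6, the coefficients of all added inequalities are simple, with a complexity bound independent of the round. By Cramer's rule, all vertex coordinates chosen in Step 3 have complexity at most one fixed $\Delta=\mathrm{poly}(N)$.

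By the progress claim, every execution of Step 3 after the first appends a number outside $\Gamma$ of the previous list. Lemma 8 therefore bounds the number of rounds, and hence $|\Lambda|$, by $\mathrm{poly}(N)$.

Consequently $R$ is always short, and each search makes $\mathrm{poly}(N)$ short queries. Lemmas 6 and 7 answer them in strongly polynomial time. The cones $\mathcal P$ and $\mathcal D$ have $\mathrm{poly}(N)$ inequalities with simple coefficients, and the stored vectors have simple entries. Thus the whole algorithm is strongly polynomial. This proves Theorem 2, and with it Theorem 1. ∎

## 6. The original problem contains linear feasibility

**Proposition 9.** *Feasibility of an integer system $\mathbf Ax\ge\mathbf b$, $0\le x\le1$, is equivalent to a two-mode instance with unit arc capacities and $q_1=q_2=1$. The instance is built with polynomially many additions, subtractions and comparisons.*

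*Proof.* Call $x_j$ and $1-x_j$ *literals*. Rewrite row $i$ as $\sum_\lambda a_{i\lambda}\lambda\ge b_i$ over the literals $\lambda$, with nonnegative integers $a_{i\lambda}$ and $b_i$. A negative right-hand side is replaced by zero. Put $H=1+\max a_{i\lambda}$ and $\Theta=H-1$.

Create disjoint arcs $e_{i\lambda}$ with transit time zero in both modes, and two sinks, each able to absorb the total supply. Every further arc belongs to one mode and has transit time $H$ in the other, which makes it unusable there.

- For each row $i$, create a source of supply $b_i$. In mode 1, join it to the tail of each $e_{i\lambda}$ with transit time $H-a_{i\lambda}$. Join each head to the first sink with transit time zero.
- For each variable $j$, create a source of supply $H$. In mode 2, for each of its two literals $\lambda$, create a path of transit time zero through $e_{1\lambda},e_{2\lambda},\dots$ to the second sink.

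Put $y_\lambda=\min_iw_2(e_{i\lambda})$. The source of variable $j$ can be evacuated exactly when $y_{x_j}+y_{1-x_j}\ge1$, provided each further arc is given to its own mode. Likewise, the source of row $i$ can be evacuated exactly when $\sum_\lambda a_{i\lambda}w_1(e_{i\lambda})\ge b_i$.

A solution $x$ gives a feasible assignment with $w_1(e_{i\lambda})=\lambda$ and $w_2(e_{i\lambda})=1-\lambda$. Conversely, given a feasible assignment, put $x_j=1-y_{x_j}$. Then $w_1(e_{i\lambda})\le1-y_\lambda\le\lambda$ for every literal, so $x$ satisfies every row. ∎

## References

1. B. Hoppe and É. Tardos. The quickest transshipment problem. *Math. Oper. Res.* 25 (2000), 36–62.
2. M. Schlöter, M. Skutella and K. V. Tran. A faster algorithm for quickest transshipments via an extended discrete Newton method. arXiv:2108.06239.
3. Y. Hanawa, Y. Higashikawa, N. Kamiyama, N. Katoh and A. Takizawa. The mixed evacuation problem. *J. Comb. Optim.* 36 (2018).
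4. N. Kamiyama. Polynomial-time solvability of the mixed evacuation problem. arXiv:2610.37065.
5. OpenAI. Manuscript giving a strongly polynomial algorithm for linear programming, 2026. Cited here through the accounts in [6, 10, 11].
6. *Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations.* arXiv:2612.15390.
7. A. Frank and É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7 (1987), 49–65.
8. D. Dadush, L. A. Végh and G. Zambelli. On finding exact solutions of linear programs in the oracle model. arXiv:2606.11820.
9. M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* 2nd ed., Springer, 1993.
10. *Explicit strongly polynomial bounds for mean-payoff and parity games.* arXiv:2612.09645.
11. *A polynomial algorithm for stochastic mean-payoff games with a fixed number of random positions.* arXiv:2611.35463.
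12. A. K. Lenstra, H. W. Lenstra and L. Lovász. Factoring polynomials with rational coefficients. *Math. Ann.* 261 (1982), 515–534.
13. A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency.* Springer, 2003.
14. S. Chubanov. A polynomial projection algorithm for linear feasibility problems. *Math. Program.* 153 (2015), 687–713.
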